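\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{result}{Result}
\newtheorem{corollary}{Corollary}
\def\F{\mathbb{F}}
\def\K{\overline{\mathbb{F}}_q}

\title{On sets without tangents in $PG(2,q)$, $q$ even, and the dual code of points and lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a set without tangents in $PG(2,q)$, $q$ even, with fewer than $3(q+2)/2$ points meets every line in an even number of points, and hence is a word of the dual code of the plane. The earlier bounds had the form $q+O(\sqrt q)$. The only exceptions with exactly $3(q+2)/2$ points are the unions of two hyperovals sharing half of their points, and these exist for $q=2,4,8$. We then treat sets with few tangents, and show that a semioval of $PG(2,q)$, $q$ even, is an oval or has more than $3q/2-12\sqrt q$ points. Finally, we extend the bound on sets without tangents to $PG(n,q)$.
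\end{abstract}

\section{Introduction}

Let $PG(n,q)$ be the projective space of dimension $n$ over $\F_q$, and put $\theta_n=(q^{n+1}-1)/(q-1)$. A line containing exactly $m$ points of a set $S$ is an {\em $m$-secant} of $S$. It is a {\em tangent} if $m=1$, and an {\em odd secant} if $m$ is odd. A non-empty set that has no tangent is called a {\em set without tangents}, or an {\em untouchable set}. A set that has no odd secant is of {\em even type}. A set without tangents in $PG(2,q)$ has at least $q+2$ points, and those with $q+2$ points are the {\em hyperovals}.

{\bf Throughout this paper, $q$ is even.} Let $C_1(n,q)$ be the binary code spanned by the lines of $PG(n,q)$. The words of $C_1(n,q)^\perp$ are the incidence vectors of the sets of even type. The sets without tangents are the {\em stopping sets} of $C_1(n,q)^\perp$, that is, the erasure patterns on which iterative decoding cannot proceed \cite{VdV}. Every non-empty set of even type is a set without tangents. The problem studied here concerns the converse: how small can a set without tangents in $PG(2,q)$ be if it is not of even type? We write $v_q$ for the smallest size of such a set.

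Sets without tangents were introduced by Blokhuis, Seress and Wilbrink \cite{BSW}, who studied planes of odd order. For even order, the following results are known.

\begin{result}\label{r1}{\rm (Blokhuis, Sz\H{o}nyi and Weiner \cite{BSzW})}
We have $v_q\geq q+1+\sqrt{q/6}$.
\end{result}

\begin{result}\label{r2}{\rm (Sz\H{o}nyi and Weiner \cite{SW})}
Let $q>16$, and let $S$ be a set of points of $PG(2,q)$ with $\delta$ odd secants. If $\delta<(\lfloor\sqrt q\rfloor+1)(q+1-\lfloor\sqrt q\rfloor)$, then there is a set $E$ of even type such that the symmetric difference $S\triangle E$ has $\lceil \delta/(q+1)\rceil$ points.
\end{result}

In \cite{SW}, Result \ref{r2} is used to improve the coefficient of $\sqrt q$ in Result \ref{r1}. These results leave open whether $v_q-q$ grows like $\sqrt q$, like $q$, or at a rate in between. The question is also part of the problem of H\'eger and Nagy \cite{HN} on the possible sizes of sets that avoid a given intersection number.

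We show that the growth is linear. By Theorems \ref{main} and \ref{ex},
\[
\frac{3q}{2}+3\ \leq\ v_q\ \leq\ \frac{7q}{4}+2\qquad (q\geq 4).
\]
The lower bound is attained for $q=2,4,8$, and Theorem \ref{equality} characterises the case of equality for every $q$. We do not determine the exact value of $v_q$ for $q\geq16$. Theorem \ref{few} extends the lower bound to sets with few tangents, and Theorem \ref{semi} deduces a gap of almost $q/2$ in the sizes of semiovals. Theorem \ref{high} treats $PG(n,q)$.

Related ideas appear in the paper of Lavrauw, Storme and Van de Voorde \cite{LSV}. There, a small codeword is shown to define a point set whose intersection numbers are constant modulo the characteristic, with the help of a hypersurface obtained from the R\'edei polynomial. Words of the dual code are studied there through the relation between the two symbols on a $2$-secant. Our argument runs in the opposite direction. Starting from a point set, we obtain from its R\'edei polynomial a `word' whose symbols are polynomials and satisfy the relation on every $2$-secant. The squares of these symbols define one plane curve. If the set is small, then the equation of this curve is a square, and this forces the set to be a codeword.

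The relation on $2$-secants is a form of Segre's lemma of tangents, and the curve is an analogue of Segre's envelope of an arc \cite{Segre}. Segre's technique was applied to sets without tangents in \cite{BSW}, and to sets with both tangents and long secants by Ball and Csajb\'ok \cite{BC}. The derivation $D$ used below is familiar from the work of St\"ohr and Voloch \cite{SV}. The step that gives a linear bound is Lemma \ref{key}, which rests on the identity $D^2=0$ in characteristic two.

\section{A curve associated to a set of points in $PG(2,q)$}

In this section, $S$ is a non-empty set of $N=q+2+k$ points of $PG(2,q)$, where the integer $k$ may be negative. We fix a coordinate vector in $\F_q^3$ for each point $P\in S$, and denote it by $P$ as well.

We work in the dual plane over the algebraic closure $\K$, with coordinates $X=(X_0,X_1,X_2)$. A point $P\in S$ gives the linear form $L_P=P\cdot X$ and the line $\ell_P:L_P=0$. The lines of $PG(2,q)$ are the {\em rational} points of the dual plane, and we always represent them by vectors of $\F_q^3$. For a rational point $x$, let $m_x$ be the number of lines $\ell_P$ through $x$, so that $x$ is an $m_x$-secant of $S$. A {\em form on $\ell_P$} is a homogeneous element of $\K[X]/(L_P)$.

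\begin{definition}
The {\em R\'edei polynomial} of $S$ is $H=\prod_{P\in S}L_P$. With $X^q=(X_0^q,X_1^q,X_2^q)$, we put
\[
\Omega=X\times X^q,\qquad DF=X^q\cdot\nabla F,\qquad K=\sum_{P\in S}L_P^{q-1},
\]
where $\times$ is the vector product and $\nabla F$ is the vector of partial derivatives of $F\in\K[X]$.
\end{definition}

\begin{lemma}\label{der}
(1) We have $D^2=0$, $DL_P=L_P^q$ and $DH=KH$.

(2) If $x$ is rational and $F$ is a form of degree $d$, then $(DF)(x)=dF(x)$ and $K(x)=N-m_x$ in $\K$.

(3) If $F$ is a form of even degree $d$ and $DF=0$, then $\nabla F=g\Omega$ for a form $g$ of degree $d-q-2$. In particular, if $d<q+2$, then $F$ is a square.
\end{lemma}

\begin{proof}
(1) In characteristic two, the square of a derivation is a derivation. Since $D^2X_i=DX_i^q=0$, we have $D^2=0$. The coefficients of $L_P$ lie in $\F_q$, so $DL_P=L_P^q$. The product rule now gives $DH=KH$.

(2) As $x^q=x$, the first statement is Euler's identity. The second holds because $L_P(x)^{q-1}=1$ whenever $L_P(x)\neq0$.

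(3) The vector $\nabla F$ is orthogonal to $X^q$ by hypothesis, and to $X$ by Euler's identity. Hence $\nabla F=g\Omega$ for a rational function $g$. The common zeros of the entries of $\Omega$ are the rational points. These are finite in number, so the entries have no common factor and $g$ is a form. If $d<q+2$, then $\nabla F=0$. All exponents in $F$ are then even, so $F$ is a square.
\end{proof}

On $\ell_P$, both $X$ and $X^q$ are orthogonal to $P$. Therefore $\Omega=\omega_PP$ on $\ell_P$, where $\omega_P$ is a form of degree $q+1$ on $\ell_P$. The zeros of $\omega_P$ are the $q+1$ rational points of $\ell_P$, so they are all simple.

\begin{definition}
The {\em symbol} of $P\in S$ is the homogeneous rational function
\[
t_P=\frac{H/L_P}{\omega_P}
\]
of degree $k$ on $\ell_P$.
\end{definition}

\begin{lemma}\label{sym}
(1) The symbol $t_P$ has order $m_x-2$ at each rational point $x$ of $\ell_P$, and it has no other zeros or poles.

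(2) On $\ell_P$, we have $\nabla H=t_P\Omega$.

(3) If $x$ is a $2$-secant containing the points $P$ and $Q$ of $S$, then $t_P(x)=t_Q(x)$.
\end{lemma}

\begin{proof}
(1) On $\ell_P$, all zeros of $H/L_P$ are rational, and its order at $x$ is $m_x-1$.

(2) On $\ell_P$, we have $\nabla H=(H/L_P)P=t_P\omega_PP$.

(3) Both symbols have degree $k$, so we may take $x=P\times Q$, which equals $Q\times P$. Let $U$ be a second rational point of $\ell_P$, and put $X=x+sU$. Then
\[
\Omega=(s^q+s)\,(P\times Q)\times U=(s^q+s)(Q\cdot U)P,\qquad L_Q=s\,(Q\cdot U).
\]
So $L_Q/\omega_P$ takes the value $1$ at $s=0$, and
\[
t_P(x)=\prod_{R\in S\setminus\{P,Q\}}L_R(x).
\]
This expression is symmetric in $P$ and $Q$.
\end{proof}

The next lemma is a standard interpolation argument.

\begin{lemma}\label{glue}
Let $d\geq0$, and for each $P\in S$ let $g_P$ be a form of degree $d$ on $\ell_P$. Suppose that
\begin{itemize}
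\item[(a)] $g_P(x)=g_Q(x)$ whenever $m_x=2$ and $x=\ell_P\cap\ell_Q$;
\item[(b)] $g_P$ has order at least $m_x-1$ at $x$ whenever $m_x\geq3$ and $x\in\ell_P$.
\end{itemize}
Then there is a form $G\in\K[X]$ of degree $d$ whose restriction to $\ell_P$ is $g_P$, for all $P\in S$.
\end{lemma}

\begin{proof}
First let $x$ be a point with $m_x\geq2$, and work in an affine chart containing $x$. We claim that some function $g$, regular at $x$, restricts to $g_P$ on every line $\ell_P$ through $x$. If $m_x=2$, take the two lines as coordinate axes; by (a), the function $g(u,v)=g_P(u)+g_Q(v)-g_P(0)$ will do. If $m_x\geq3$, let $M_P$ be the product of the forms $L_Q$ with $Q\neq P$ and $x\in\ell_Q$. By (b), $g_P/M_P$ is regular at $x$ on $\ell_P$, so it extends to a function $r_P$ that is regular at $x$ in the plane. Then $g=\sum r_PM_P$ will do.

Now number the points of $S$ from $1$ to $N$, and start with any extension $G_1$ of $g_1$. Suppose that $G_j$ has the required restrictions to $\ell_1,\ldots,\ell_j$. Let $x\in\ell_{j+1}$ lie on exactly $i\geq1$ of these lines, and take $g$ as above. The function $g-G_j$ vanishes on these $i$ lines, so in the local ring at $x$ it is divisible by the product of their equations. Hence $g_{j+1}-G_j$ has order at least $i$ at $x$ on $\ell_{j+1}$.

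It follows that $g_{j+1}-G_j=rL_1\cdots L_j$ on $\ell_{j+1}$, where $r\in\K[X]$ is a form of degree $d-j$, and $r=0$ if $d<j$. We put $G_{j+1}=G_j+rL_1\cdots L_j$, and finally $G=G_N$.
\end{proof}

For the rest of this section, $B$ is a form of degree $b\geq0$ that vanishes at all tangents of $S$. If $S$ has no tangents, we may take $B=1$. We call $\ell_P$ {\em good} if $L_P$ does not divide $B$, and we assume that there is at least one good line.

By Lemma \ref{sym}(1), the poles of $t_P$ are simple and are tangents of $S$. So $f_P=t_PB$ is a form of degree $k+b$ on $\ell_P$. It is non-zero if and only if $\ell_P$ is good; in particular, $k+b\geq0$. The forms $f_P^2$ satisfy (a) by Lemma \ref{sym}(3). They satisfy (b) since $2(m-2)\geq m-1$ for $m\geq3$. Hence we can fix a form $G$ such that
\begin{equation}\label{G}
\deg G=2(k+b),\qquad G=f_P^2\ \mbox{ on $\ell_P$, for all $P\in S$}.
\end{equation}

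\begin{lemma}\label{key}
If $2(k+2b)\leq q+2$, then $DG=0$.
\end{lemma}

\begin{proof}
Put $d=k+2b$. As $DL_P=L_P^q$, the map $D$ induces a derivation of $\K[X]/(L_P)$, and a derivation annihilates squares. So (\ref{G}) shows that every $L_P$ divides $DG$, and we can write $DG=H\Psi$. Suppose that $\Psi\neq0$. Then
\[
N+\deg\Psi=2(k+b)+q-1,\qquad\mbox{so}\qquad \deg\Psi=d-3.
\]
By Lemma \ref{der}(1), we have $0=D^2G=H(K\Psi+D\Psi)$. Evaluating $K\Psi+D\Psi=0$ at a rational point $x$, using Lemma \ref{der}(2), gives
\[
(N-m_x+\deg\Psi)\,\Psi(x)=0.
\]
The number $N+\deg\Psi$ is odd. Hence $\Psi(x)=0$ whenever $m_x$ is even.

Let $\ell_P$ be a good line. On $\ell_P$, the form $f_P$ has at most $k+b$ zeros and $B$ has at most $b$ zeros. So there are at least $q+1-d$ rational points $x\in\ell_P$ where neither vanishes. At these points $t_P$ has order $0$, so $m_x=2$ and $\Psi(x)=0$. Since $q+1-d>d-3$, the form $\Psi$ vanishes on $\ell_P$.

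Each of these points $x$ lies on a second line $\ell_Q$, which is good because $B(x)\neq0$. So there are at least $q+2-d$ good lines. All of them are components of $\Psi=0$, which is impossible since $q+2-d>\deg\Psi$.
\end{proof}

\begin{lemma}\label{square}
If $G$ is a square, then $B$ vanishes at every odd secant of $S$.
\end{lemma}

\begin{proof}
Let $G=A^2$. Square roots are unique in characteristic two, so $A=t_PB$ on each $\ell_P$. By Lemma \ref{sym}(2), the vector $B\nabla H-A\Omega$ vanishes on each $\ell_P$. Hence
\[
B\nabla H-A\Omega=HV
\]
for a vector $V$ of forms. We take the scalar product with $X$ and with $X^q$, both of which are orthogonal to $\Omega$. After division by $H$, this gives
\[
NB=V\cdot X,\qquad KB=V\cdot X^q.
\]
At a rational point $x$, the right-hand sides agree. So $NB(x)=(N-m_x)B(x)$, that is, $m_xB(x)=0$.
\end{proof}

\begin{theorem}\label{closure}
Let $S$ be a set of points of $PG(2,q)$, $q$ even, and let $b\geq0$ be an integer with $|S|+2b<3(q+2)/2$. Then every form of degree $b$ that vanishes at all tangents of $S$ vanishes at all odd secants of $S$.
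\end{theorem}

\begin{proof}
Let $B$ be such a form, and suppose that $B(x)\neq0$ for an odd secant $x$. The lines $\ell_P$ through $x$ are good, so there is a form $G$ as in (\ref{G}). The hypothesis says that $2(k+2b)<q+2$, so $DG=0$ by Lemma \ref{key}. As $\deg G=2(k+b)<q+2$, Lemma \ref{der}(3) shows that $G$ is a square. This contradicts Lemma \ref{square}.
\end{proof}

\section{Sets without tangents in $PG(2,q)$}

Taking $b=0$ and $B=1$ in Theorem \ref{closure} gives our main result.

\begin{theorem}\label{main}
A set without tangents in $PG(2,q)$, $q$ even, with fewer than $3(q+2)/2$ points is of even type. Equivalently, $v_q\geq3(q+2)/2$.
\end{theorem}

A set of even type has an even number of points, so we obtain the following corollary. It accounts for the sizes $7$ for $q=4$, and $11$ and $13$ for $q=8$, which were excluded by computer in \cite{HN}.

\begin{corollary}
A set without tangents of odd size in $PG(2,q)$, $q$ even, has at least $3(q+2)/2$ points.
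\end{corollary}

\begin{remark}\label{union}
Let $E$ and $E'$ be sets of even type with $0<|E\cap E'|<q+2$. Then $E\cup E'$ has no tangents. It is not of even type, since otherwise $E\cap E'=(E\cup E')\triangle E\triangle E'$ would be a set without tangents with fewer than $q+2$ points.
\end{remark}

We now show that every set attaining the bound of Theorem \ref{main} arises in this way.

\begin{theorem}\label{equality}
Let $S$ be a set of $3(q+2)/2$ points of $PG(2,q)$, $q$ even. Then $S$ is a set without tangents that is not of even type if and only if $S$ is the union of two hyperovals that have $(q+2)/2$ points in common.
\end{theorem}

\begin{proof}
One direction follows from Remark \ref{union}. For the other, we have $k=(q+2)/2$ and $N=3k$, and we take $B=1$. By Lemmas \ref{key} and \ref{der}(3), we have $\nabla G=g\Omega$ for a constant $g$. If $g=0$, then $G$ is a square, contrary to Lemma \ref{square}. So $g\neq0$.

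We first show that $m_x\leq3$ for all $x$. Suppose that $m_x\geq4$. On a line $\ell_P$ through $x$, the vector $\nabla G=g\omega_PP$ has a simple zero at $x$. So the curve $G=0$ has multiplicity at most two at $x$. But each of the $m_x$ lines $\ell_P$ through $x$ meets the curve at $x$ with multiplicity $2(m_x-2)\geq4$. The curve then has at least four tangent lines at $x$, a contradiction.

By Lemmas \ref{sym} and \ref{glue}, there is a form $Y$ of degree $3k$ with $Y=t_P^3$ on each $\ell_P$. Put
\[
F=Y^2+gHY+G^3.
\]
On $\ell_P$, we have $F=t_P^6+t_P^6=0$, and by Lemma \ref{sym}(2),
\[
\nabla F=gY\nabla H+G^2\nabla G=gt_P^4\Omega+gt_P^4\Omega=0.
\]
So $L_P^2$ divides $F$ for all $P\in S$. Since $F$ and $H^2$ both have degree $6k$, we get $F=cH^2$ for a constant $c$. Replacing $Y$ by $Y+\lambda H$, where $\lambda^2+g\lambda=c$, we may assume that
\[
Y(Y+gH)=G^3.
\]
A common irreducible factor of $Y$ and $Y+gH$ would divide both $H$ and $G$. This is impossible, because $G=t_P^2\neq0$ on $\ell_P$. Hence $Y=\alpha^3$ and $Y+gH=\beta^3$ for forms $\alpha$ and $\beta$ of degree $k$. If $\zeta$ is a primitive cube root of unity, then
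\[
gH=(\alpha+\beta)(\alpha+\zeta\beta)(\alpha+\zeta^2\beta).
\]
This factorisation partitions $S$ into three classes $S_0,S_1,S_2$ of $k$ points each.

A line of $PG(2,q)$ that meets two of the classes is a common zero of $\alpha$ and $\beta$, so it meets all three. As it contains at most three points of $S$, it meets each class exactly once. A point $P\in S$ is therefore joined to the $k$ points of another class by $k$ distinct $3$-secants. These are all the $3$-secants through $P$, since $t_P$ has degree $k$. So every $3$-secant meets each class once. Consequently, $S_0\cup S_1$ and $S_0\cup S_2$ are sets of $q+2$ points, no three of which are collinear.
\end{proof}

The iterative erasure decoder for $C_1(2,q)^\perp$ repeatedly chooses a line containing exactly one erased position, and recovers that position from the parity check of the line.

\begin{corollary}
Suppose that at most $3(q+2)/2$ positions of a word of $C_1(2,q)^\perp$, $q$ even, are erased. Then the iterative decoder recovers every symbol that is determined by the symbols that were not erased.
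\end{corollary}

\begin{proof}
When the decoder stops, the set $S$ of unrecovered positions has no tangents. By Theorems \ref{main} and \ref{equality}, every point of $S$ lies in the support of a codeword whose support is contained in $S$. Adding this codeword changes the symbol at that point, and changes no symbol outside $S$.
\end{proof}

For the upper bound, we use the well-known sets of even type obtained from additive functions; see for instance \cite{DV}.

\begin{theorem}\label{ex}
For $q\geq4$ even, $v_q\leq 7q/4+2$. For $q=2,4,8$, we have $v_q=3(q+2)/2$.
\end{theorem}

\begin{proof}
Let $Tr$ be the trace from $\F_q$ to $\F_2$. For $c\in\F_q$, consider the additive group
\[
W_c=\{(x,\,x^2+c^2Tr(x)) : x\in\F_q\}\subset AG(2,q).
\]
Let $Z_c$ be the set of points at infinity that lie on no line joining two points of $W_c$, and put $E_c=W_c\cup Z_c$. An affine line with direction in $Z_c$ contains exactly one point of $W_c$. Any other affine line meets $W_c$ in the empty set or in a coset of a non-trivial subgroup. So every affine line meets $E_c$ evenly. The lines through an affine point outside $W_c$ show that $|E_c|$ is even. Hence $|Z_c|$ is even, and $E_c$ is of even type.

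We have $Z_0=\{(0),(\infty)\}$. Let $c\neq0$ and $m\neq0$. Then $(m)\in Z_c$ if and only if $x^2+mx=c^2Tr(x)$ has no non-zero solution. If $Tr(m)=0$, then $x=m$ is a solution. If $Tr(m)=1$, then a non-zero solution must have trace $1$. The equation $x^2+mx=c^2$ is solvable precisely when $Tr(c/m)=0$, and then one of its two roots has trace $1$. Since $|W_0\cup W_c|=3q/2$, we find
\[
|E_0\cup E_c|=\frac{3q}{2}+2+\nu_c,\qquad \nu_c=|\{m\in\F_q^*: Tr(m)=Tr(c/m)=1\}|.
\]
Moreover, $0<|E_0\cap E_c|\leq q/2+2$, so Remark \ref{union} applies.

As $\sum_{c\neq0}\nu_c=q^2/4$, some $c\neq0$ has $\nu_c\leq q/4$ when $q\geq4$. This proves the upper bound, and gives $v_4=9$. For $q=8$, the elements of trace $1$ are $1$ and the roots of $x^3+x^2+1$, and the inverses of these roots have trace $0$. So $\nu_1=1$ and $v_8=15$. For $q=2$, the complement of a point shows that $v_2=6$.
\end{proof}

\section{Sets with few tangents and semiovals}

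In this section, we use Theorem \ref{closure} with $b>0$. It shows that the number of tangents controls the number of all odd secants.

\begin{theorem}\label{few}
Let $\varepsilon>0$, and let $S$ be a non-empty set of at most $(3/2-\varepsilon)q$ points of $PG(2,q)$, $q$ even. If $S$ has $T\leq\varepsilon^2q^2/16$ tangents, then $S$ has at most $8T/\varepsilon+1$ odd secants.
\end{theorem}

\begin{proof}
Put $s=\lfloor\varepsilon q/4\rfloor+1$ and $b=2s-2$. Then $T<s^2$, $s\leq q$ and $|S|+2b\leq3q/2$. Let $O$ be the set of odd secants, viewed as points of the dual plane. By Theorem \ref{closure}, the set $O$ imposes at most $T$ independent conditions on the forms of degree $b$.

Fix a rational point $z$. Let $\lambda_1,\ldots,\lambda_{q+1}$ be the rational lines through $z$, and let $o_i$ be the number of points of $O\setminus\{z\}$ on $\lambda_i$. We number the lines so that $o_1\geq o_2\geq\cdots$. For each $i\leq s$, select $\min\{o_i,s\}$ of these points on $\lambda_i$.

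Let $y\in\lambda_i$ be a selected point. All other selected points can be covered by $2s-2$ lines missing $y$: take the lines $\lambda_j$ with $j\leq s$, $j\neq i$, and $s-1$ further lines for the remaining selected points of $\lambda_i$. So the selected points impose independent conditions, and
\[
\sum_{i=1}^s\min\{o_i,s\}\leq T.
\]
Since $o_i\leq q$ and $s\leq q$, this yields $o_1+\cdots+o_s\leq qT/s$. Since $T<s^2$, it also yields $o_s\leq T/s$, and so $o_{s+1}+\cdots+o_{q+1}\leq qT/s$. Hence $|O|\leq 2qT/s+1\leq 8T/\varepsilon+1$.
\end{proof}

A {\em semioval} is a non-empty set having exactly one tangent at each of its points. It has at least $q+1$ points, with equality precisely for the ovals. We refer to Kiss \cite{Kiss} for what is known about the possible sizes. The following theorem shows that, for large even $q$, the ovals are followed by a long gap.

\begin{theorem}\label{semi}
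A semioval of $PG(2,q)$, $q$ even, that is not an oval has more than $3q/2-12\sqrt q$ points.
\end{theorem}

\begin{proof}
Let $S$ be a semioval with $N$ points, where $q+2\leq N\leq3q/2-12\sqrt q$. Then $q>576$, and $S$ has $N$ tangents. By Theorem \ref{few} with $\varepsilon=12/\sqrt q$, the number $\delta$ of odd secants satisfies
\[
\delta\leq\tfrac23N\sqrt q+1\leq q\sqrt q-8q+1.
\]
So Result \ref{r2} applies, and $S=E\triangle J$, where $E$ is of even type and $J$ has $j$ points, $1\leq j<\sqrt q$. The odd secants of $S$ are the odd secants of $J$.

Each point $P\in J$ lies on at least $q+2-j$ lines meeting $J$ only in $P$, and these are odd secants of $S$. If $P\in S$, at most one of them is a tangent of $S$. This gives $N>2(q+1-j)>3q/2$, a contradiction. So $J$ is disjoint from $S$.

Let $\tau_P$ be the number of tangents of $S$ that meet $J$ only in $P$. Counting the points of $S$ on the lines through $P$ gives
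\[
N\geq\tau_P+3(q+2-j-\tau_P).
\]
We sum over $P\in J$ and use $\sum\tau_P\leq N$, to obtain
\[
N\geq\frac{3j(q+2-j)}{j+2}.
\]
For $j=2$, the right-hand side is $3q/2$. For $3\leq j<\sqrt q$, it exceeds $9(q-\sqrt q)/5>3q/2$. Hence $j=1$. But then all $N$ tangents pass through one point, so $N\leq q+1$, a contradiction.
\end{proof}

\section{Sets without tangents in $PG(n,q)$}

The smallest non-empty sets of even type in $PG(n,q)$ have $q^{n-2}(q+2)$ points \cite{CKR}. We show that, asymptotically in $q$, all other sets without tangents are larger by a factor of at least $3/2$.

\begin{theorem}\label{high}
A set without tangents in $PG(n,q)$, $n\geq3$, $q$ even, that is not of even type has more than $\frac32(q-\sqrt q)\,\theta_{n-2}$ points.
\end{theorem}

\begin{proof}
Let $S$ be such a set, and let $L$ be an odd secant for which $m=|L\cap S|$ is minimal. Let $\pi$ be a plane through $L$, and put $N=|\pi\cap S|$. By Theorem \ref{main}, we have $N\geq3(q+2)/2$.

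The incidence vector of the set of odd secants in $\pi$ is the sum of the incidence vectors of the pencils with vertices in $\pi\cap S$. So it is a non-zero word of the binary code of the dual plane of $\pi$. This code has minimum weight $q+1$ (see \cite{AK,LSV}). Hence $\pi$ contains at least $q+1$ odd secants, each with at least $m$ points of $S$. Counting pairs of points gives $(q+1)m(m-1)\leq N(N-1)$, so $m<1+N/\sqrt{q+1}$. Since $(q+2)/\sqrt{q+1}<\sqrt q+1$, it follows that
\[
N-m>\frac32(q+2)\left(1-\frac{1}{\sqrt{q+1}}\right)-1>\frac32(q-\sqrt q).
\]
Summing over the $\theta_{n-2}$ planes through $L$ completes the proof.
\end{proof}

Table 1 collects the bounds obtained in this paper.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
Point set & Space & Smallest size $v$\\ \hline
no tangents, not of even type & $PG(2,q)$, $q=2,4,8$ & $v=3q/2+3$\\
no tangents, not of even type & $PG(2,q)$, $q\geq16$ & $3q/2+3\leq v\leq7q/4+2$\\
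no tangents, not of even type & $PG(n,q)$, $n\geq3$ & $v>\frac32(q-\sqrt q)\theta_{n-2}$\\
semioval, not an oval & $PG(2,q)$ & $v>3q/2-12\sqrt q$\\ \hline
\end{tabular}

\vspace{0.3cm}
{\sl Table 1: Bounds for $q$ even}
\end{center}

\end{document}
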